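\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[includehead,margin=3.5cm]{geometry}
\swapnumbers
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

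\title[Finite type structures on Witt vector affine Grassmannians]
{The Witt vector affine Grassmannian has no invariant structure of
finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
  Bhatt and Scholze asked whether the Witt vector affine Grassmannian
  has a natural structure of finite type. We prove that it has none
  which is invariant under translations, and none which induces the
  classical structure on the Grassmannians attached to all lattices.
  The first statement holds for all affine flag varieties of all
  reductive groups other than tori, in every residue characteristic.
  It also follows that the $p$-adic loop group of a simply connected
  group has no analogue of the basic representation.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
This paper studies maps from $p$-adic loop groups to ind-schemes of
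ind-finite type. Let $k$ be an algebraically closed field of
characteristic $p$ and let $K$ be a finite extension of $W(k)[1/p]$.
The lattices in $K^n$ are the points of the Witt vector affine
Grassmannian, an increasing union of \emph{perfections} of projective
varieties. In \cite[\S1.2]{BS} Bhatt and Scholze ask whether this
space carries a natural structure of finite type, as the affine
Grassmannian over $k(\!(z)\!)$ does. They point out that its minuscule
pieces are canonically perfections of classical Grassmannians, and ask
whether this extends deeper into the stratification.

The word ``natural'' has two evident readings, and we show that the
answer is negative for both. First, a structure which depends only on
the vector space $K^n$ must be invariant under $\SL_n(K)$. Our first
main result, Theorem \ref{thm:rigidity}, says that for a simply
connected semisimple group $G$ every $G(K)$-equivariant map from the
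loop group $LG$ to an ind-scheme of ind-finite type is constant. In
particular no invariant structure exists, and the same is true for all
affine flag varieties of all reductive groups other than tori
(Corollary \ref{cor:flag}). Secondly, one may drop invariance and ask
only that the classical Grassmannians attached to the various lattices
keep their usual structure. Our second main result, Theorem
\ref{thm:depth}, shows that this fails already on an explicit bounded
piece. In any structure of finite type, some of the lines in these
Grassmannians are twisted by a power of Frobenius whose exponent grows
at least linearly with the size of the piece.

There are consequences for representation theory. Every representation
of $LG$ on a discrete vector space is trivial, and every such
representation of a central extension by $\Gm$ is a sum of characters
(Corollary \ref{cor:reps}). So the integrable highest weight modules
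of affine Kac--Moody groups have no counterpart of this kind in mixed
characteristic. In Section \ref{sec:sections} we apply the method to
the space of sections of the determinant line bundle.

Algebraic structures on sets of $p$-adic lattices were studied by
Haboush \cite{Haboush} and Kreidl \cite{Kreidl}. Zhu \cite{Zhu} proved
representability by perfect algebraic spaces, and Bhatt and Scholze
\cite{BS} proved projectivity and constructed a central extension of
$L\SL_n$. Zhu also defined a finite type model of each individual
Schubert variety \cite[Appendix B]{Zhu}. These ``canonical
deperfections'' were extended to parahoric level by Ansch\"utz,
Gleason, Louren\c{c}o and Richarz \cite{AGLR}; see also \cite{CX, CL}
for their singularities. Those constructions are made one Schubert
variety at a time, relative to a base point. Our results do not
exclude structures which depend on a base point, but they show that
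this dependence can never be removed.

The proofs rest on two inequalities for the order of contact of curves
in root subgroups. One reflects the classical identity $p=VF$, and
makes this order decay exponentially along a root subgroup. The other
comes from the nilpotent cone of $\mathfrak{sl}_2$, and allows only
polynomial decay. Orders of contact play a role like that of the
H\"older exponents in the decompletion theory of Berger and
Rozensztajn \cite{BR}, although we use no result from there. Over
$k(\!(z)\!)$ the first inequality is empty, which is why no
contradiction arises in equal characteristic.

\section{Preliminaries}\label{sec:prelim}\noindent
We fix notation, and define the order of a perfect curve in a scheme
of finite type.

\subsection{}\label{ss:witt}
The fields $k$ and $K$ are as in the introduction. Let $\OO$ be the
ring of integers of $K$, let $\varpi$ be a uniformizer, and define $e$
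by $p\OO=\varpi^e\OO$. For a perfect $k$-algebra $R$ put
\[
  \OO_R = W(R)\otimes_{W(k)}\OO, \qquad K_R=\OO_R[1/p].
\]
The Teichm\"uller map $R\to\OO_R$, $a\mapsto[a]$, is multiplicative,
and each element of $\OO_R$ has a unique expansion
$\sum_{i\ge0}[a_i]\varpi^i$.

\subsection{}\label{ss:loop}
The loop group of an affine algebraic group $G$ over $K$ is the
functor $LG(R)=G(K_R)$ on perfect $k$-algebras. Thus $LG(k)=G(K)$. Let
$\GG$ be a smooth affine group scheme over $\OO$ whose generic fibre
$G$ is reductive. (Reductive groups are connected.) Put
$L^+\GG(R)=\GG(\OO_R)$, and let $\Gr_\GG$ be the quotient sheaf
$LG/L^+\GG$. By \cite[Corollary 9.6]{BS} it is an increasing union of
perfections of quasi-projective schemes. The affine flag varieties are
obtained by taking $\GG$ parahoric.

\subsection{Models}\label{ss:models}
By an \emph{ind-variety} we mean a functor $X$ on $k$-algebras which
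is a filtered union, along closed immersions, of $k$-schemes $X_i$ of
finite type. The $X_i$ need not be reduced. If $F$ is a functor on
perfect $k$-algebras, a \emph{map} $F\to X$ is a family of maps
$F(R)\to X(R)$, natural in the perfect $k$-algebra $R$. We call $X$,
together with such a map, a \emph{model} of $F$ if all these maps are
bijective. In other words, $F$ is the perfection of $X$. This is what
we mean by a structure of finite type on $F$.

\subsection{}\label{ss:constant}
Put $P_m=k[t_1^{1/p^\infty},\dots,t_m^{1/p^\infty}]$ and
$P_\infty=\bigcup_m P_m$. We write $t$ for the variable of $P_1$. Let
$X$ be an ind-variety.

(a)\quad Every point of $X(P_\infty)$ comes from some $X(P_m)$,
because the $X_i$ are of finite type.

(b)\quad Let $R$ be perfect, $\zeta\in X(R)$ and $\zeta_0\in X(k)$.
The preimage of $\zeta_0$ in $\Spec R$ is defined by an ideal, and
$\zeta$ is constant with value $\zeta_0$ if and only if this ideal is
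zero. As $R$ is reduced, that can be tested on the residue fields of
$R$. If $R=P_m$ it can also be tested on $k$-points, or in the local
ring at the origin.

\subsection{Expansions}\label{ss:expansions}
The local ring of $P_m$ at the origin embeds in
\[
  \widehat P_m=\textstyle\bigcup_{s\ge0}
  k[\![t_1^{1/p^s},\dots,t_m^{1/p^s}]\!].
\]
Let $\zeta\in X(P_m)$, with value $\zeta(0)\in X(k)$ at the origin,
and choose $i$ such that $\zeta\in X_i(P_m)$. A \emph{test function}
at $\zeta(0)$ is an element $\phi$ of the maximal ideal of the local
ring of $X_i$ at $\zeta(0)$. Its \emph{expansion along $\zeta$} is the
series $\zeta^*\phi\in\widehat P_m$, which has no constant term. The
set of all such expansions is independent of $i$, since closed
immersions are surjective on local rings. When several points of $X$
occur in one argument we use an $X_i$ which contains all of them.
Expansions are compatible with setting variables equal to zero or to
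one another.

\begin{defn}
A \emph{curve} in $X$ is an element $\zeta\in X(P_1)$. Its
\emph{order} $\ord\zeta$ is the infimum of the exponents of $t$ which
occur in expansions of test functions along $\zeta$. It is $\infty$ if
all these expansions vanish.
\end{defn}

\begin{lem}\label{lem:order}
Let $\zeta$ be a curve in an ind-variety $X$.

{\rm(a)} We have $\ord\zeta>0$, and $\ord\zeta=\infty$ if and only if
$\zeta$ is constant.

{\rm(b)} If $\gamma$ is an automorphism of $X$ then
$\ord\gamma(\zeta)=\ord\zeta$.
\end{lem}

\begin{proof}
The maximal ideal of a local ring of $X_i$ is finitely generated, and
the infimum may be taken over a set of generators. Hence it is
positive. The rest of (a) follows from \ref{ss:constant}(b). In (b),
$\gamma$ restricts to a morphism from $X_i$ to some $X_j$, so each
expansion along $\gamma(\zeta)$ is an expansion along $\zeta$. The
same applies to $\gamma^{-1}$.
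\end{proof}

The next lemma passes from curves to families with several parameters.

\begin{lem}\label{lem:slice}
Let $\zeta\in X(P_m)$ and $0\le\eta\le\infty$. Suppose that for every
$\alpha\in k^{m-1}$ the curve $\zeta(\alpha,t)$ has order at least
$\eta$. Then in the expansion of any test function along $\zeta$, the
exponent of $t_m$ in each monomial is either $0$ or at least $\eta$.
\end{lem}

\begin{proof}
Let $\phi$ be a test function, regular on an open neighbourhood $U$ of
$\zeta(0)$ in $X_i$. We can find $f,h\in P_m$ with $h(0)\ne0$ such
that $\zeta$ maps $\Spec P_m[1/h]$ into $U$ and $\zeta^*\phi=f/h$
there. Let $h_0\in P_{m-1}$ be obtained from $h$ by setting $t_m=0$.
Expanding in the last variable gives
\[
  f/h=\textstyle\sum_{\epsilon\ge0}\Phi_\epsilon\,t_m^\epsilon,
  \qquad \Phi_\epsilon\in P_{m-1}[1/h_0].
\]
If $h_0(\alpha)\ne0$ then $\phi-\Phi_0(\alpha)$ is a test function at
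$\zeta(\alpha,0)$. Its expansion along $\zeta(\alpha,t)$ is
$\sum_{\epsilon>0}\Phi_\epsilon(\alpha)t^\epsilon$. Hence
$\Phi_\epsilon(\alpha)=0$ for $0<\epsilon<\eta$. Such points $\alpha$
are Zariski dense, so $\Phi_\epsilon=0$ for $0<\epsilon<\eta$.
\end{proof}

\section{Two inequalities for $\SL_2$}\label{sec:inequalities}\noindent
We compare the orders of the curves traced out by root subgroups of
$L\SL_2$. No equivariance is assumed in this section.

\subsection{}\label{ss:eta}
Put
\[
  x(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
  y(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
For an element of $K_R$, or a matrix over $K_R$, let $\|\cdot\|$
denote the least integer $r\ge0$ such that all entries lie in
$\varpi^{-r}\OO_R$. Then $\|gh\|\le\|g\|+\|h\|$. For
$r\in\Z_{\ge0}\cup\{\infty\}$ let $L_r$ be the subfunctor of $L\SL_2$
consisting of the matrices $h$ with $\|h\|\le r$.

For the rest of this section we fix $r$, an ind-variety $X$, and a map
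$\psi\colon L_r\to X$. If $g\in\SL_2(K)$, $c\in K$ and $g\,x([t]c)$
lies in $L_r(P_1)$, we put
\[
  \eta(g,c)=\ord\psi\big(g\,x([t]c)\big).
\]
Finite values of $r$ will not be needed until Section \ref{sec:lines}.

\begin{lem}\label{lem:witt}
If $\|g\|+\|c\|\le r$ then
\[
  \eta(g,pc)\ \ge\ p\cdot\inf_{u\in c\OO}\eta\big(g\,x(u),c\big).
\]
\end{lem}

\begin{proof}
Let $\eta$ be the infimum on the right, and consider
\[
  \zeta=\psi\big(g\,x([t_1]c)\cdots x([t_p]c)\big)\in X(P_p).
\]
The factors $x([t_j]c)$ commute, so $\zeta$ is symmetric in the
variables. Moreover $\zeta(t,\dots,t)=\psi(g\,x([t]pc))$. Let $\Phi$
be the expansion along $\zeta$ of a test function at $\psi(g)$. We
must show that all exponents in $\Phi(t,\dots,t)$ are at least
$p\eta$.

For $S\subseteq\{1,\dots,p\}$ let $\Phi_S$ be the sum of those terms
of $\Phi$ which involve exactly the variables $t_j$ with $j\in S$.
Then $\Phi_\emptyset=0$, and by symmetry $\Phi_S(t,\dots,t)$ depends
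only on $|S|$. Since $k$ has characteristic $p$,
\[
  \Phi(t,\dots,t)=\sum_{j=1}^p\binom pj\Phi_{\{1,\dots,j\}}(t,\dots,t)
  =\Phi_{\{1,\dots,p\}}(t,\dots,t).
\]
If we give values in $k$ to all the variables of $\zeta$ but one, we
get a curve $\psi(g\,x(u)\,x([t]c))$ with $u\in c\OO$. So by Lemma
\ref{lem:slice}, in each monomial of $\Phi_{\{1,\dots,p\}}$ all $p$
variables have exponent at least $\eta$. The result follows.
\end{proof}

The second inequality goes in the opposite direction. It is a group
version of the relation $(\operatorname{ad}E)^2F=-2E$ in
$\mathfrak{sl}_2$, but it is valid for $p=2$ as well.

\begin{lem}\label{lem:cone}
Let $g\in\SL_2(K)$ and $c,c'\in K$, with $\|g\|+2\|c\|+\|c'\|\le r$.
Suppose that the curve $\psi\big(g\,x([\alpha]c)\,y([t]c')\big)$ is
constant for every $\alpha\in k$. Then
\[
  \eta(g,-c^2c')\ \ge\ \tfrac12\inf_{\alpha,\beta\in k}
  \eta\big(g\,x([\alpha]c)\,y([\beta]c'),\,-c\big).
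\]
\end{lem}

\begin{proof}
Let $\eta$ be the infimum on the right, and let $\phi$ be a test
function at $\psi(g)$. Let $\Phi(t_1,t_2,t_3)$ be its expansion along
\[
  \zeta=\psi\big(g\,x([t_1]c)\,y([t_2]c')\,x(-[t_3]c)\big)\in X(P_3).
\]
By the hypothesis and Lemma \ref{lem:slice}, applied to
$\zeta(t_1,t_2,0)$ with the bound $\infty$, the series
$\Phi(t_1,t_2,0)$ does not involve $t_2$. Thus each monomial of $\Phi$
which involves $t_2$ also involves $t_3$. By Lemma \ref{lem:slice}
applied to $\zeta$, its exponent of $t_3$ is then at least $\eta$.
Write $a,b$ for the variables of $P_2$ and put $\Psi=\Phi(a,b,a)$. We
have shown:

(a)\quad if $a^\gamma b^\epsilon$ occurs in $\Psi$ and $\epsilon>0$,
then $\gamma\ge\eta$.

\noindent
The series $\Psi$ is the expansion of $\phi$ along $\psi(gA)$, where
\[
  A=x([a]c)\,y([b]c')\,x(-[a]c)=
  \begin{pmatrix}1+[ab]\,cc'&-[a^2b]\,c^2c'\\[2pt]
  [b]\,c'&1-[ab]\,cc'\end{pmatrix}.
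\]
Let $Q\subset P_2$ be the span of the monomials $a^\gamma b^\epsilon$
with $\gamma\le2\epsilon$. It is a perfect subalgebra, namely the
perfection of the coordinate ring $k[b,ab,a^2b]$ of a quadric cone.
The displayed formula shows that $gA\in L_r(Q)$. Hence $\psi(gA)$
comes from $X(Q)$, and $\Psi$ lies in the local ring of $Q$ at the
vertex. This local ring is contained in the subring
$\widehat Q\subset\widehat P_2$ of series all of whose monomials
satisfy $\gamma\le2\epsilon$.

The ray $\gamma=2\epsilon$ is a face of the cone
$0\le\gamma\le2\epsilon$. Therefore the rule
\[
  \sigma(a^\gamma b^\epsilon)=
  \begin{cases}t^\epsilon&\text{if }\gamma=2\epsilon,\\
  0&\text{if }\gamma<2\epsilon\end{cases}
\]
defines algebra homomorphisms $Q\to P_1$ and
$\widehat Q\to\widehat P_1$. We have $\sigma(A)=x(-[t]c^2c')$. By the
naturality of $\psi$, the expansion of $\phi$ along
$\psi(g\,x(-[t]c^2c'))$ is $\sigma(\Psi)$. If $t^\epsilon$ occurs in
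it, then $\epsilon>0$ and $a^{2\epsilon}b^\epsilon$ occurs in $\Psi$.
So $2\epsilon\ge\eta$ by (a).
\end{proof}

\section{Homogeneous maps}\label{sec:homogeneous}\noindent
We now add the hypothesis of equivariance, in a weak form. The two
inequalities then leave no room for a finite order.

\begin{defn}\label{def:homogeneous}
Let $G$ be an affine algebraic group over $K$ and $X$ an ind-variety.
A map $\psi\colon LG\to X$ is \emph{homogeneous} if for each
$g\in G(K)$ there is an automorphism $\gamma_g$ of $X$ such that
$\psi(gh)=\gamma_g(\psi(h))$ for all perfect $R$ and all $h\in LG(R)$.
\end{defn}

We do not require that the $\gamma_g$ form a group action, or that
they depend algebraically on $g$. The set of $g\in G(K)$ with
$\psi(g)=\psi(1)$ is closed under multiplication, since for two such
elements $\psi(gh)=\gamma_g(\psi(1))=\psi(g)$.

\begin{prop}\label{prop:sl2}
If $\psi\colon L\SL_2\to X$ is homogeneous then $\psi(x(c))=\psi(1)$
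for all $c\in K$.
\end{prop}

\begin{proof}
We use Section \ref{sec:inequalities} with $r=\infty$. By Lemma
\ref{lem:order}, $\eta(g,c)$ is positive and independent of $g$; call
it $\eta(c)$. Lemma \ref{lem:witt} gives

(a)\quad $\eta(pc)\ge p\,\eta(c)$ for all $c\in K$.

\noindent
The functor $R\mapsto\OO_R$ is represented by $P_\infty$, through the
expansion in \ref{ss:witt}. By \ref{ss:constant}(a), the map
$u\mapsto\psi(y(u))$ on this functor depends only on finitely many
coefficients of $u$. Hence there is an $s$ such that
$\psi(y(u))=\psi(1)$ for all $R$ and all $u\in\varpi^s\OO_R$. By
homogeneity the curve $\psi(g\,y([t]c'))$ is constant for all
$g\in\SL_2(K)$ and $c'\in\varpi^s\OO$. Lemma \ref{lem:cone}, with the
signs of $c$ and $c'$ changed, now gives

(b)\quad $\eta(c^2c')\ge\frac12\eta(c)$ for all $c\in K$ and
$c'\in\varpi^s\OO$.

\noindent
Suppose that $c\ne0$ and $p^{-2}c^{-1}\in\varpi^s\OO$. Use (a) twice,
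and then (b) with $c'=p^{-2}c^{-1}$:
\[
  \eta(c)\ \ge\ p^2\,\eta(p^{-2}c)\ \ge\ \tfrac12p^2\,\eta(c)\ \ge\
  2\,\eta(c).
\]
As $\eta(c)>0$, this forces $\eta(c)=\infty$. Every nonzero element of
$K$ has the form $p^jc$ with $j\ge0$ and $c$ as above, so by (a) we
have $\eta(c)=\infty$ for all $c$. Thus the curve $\psi(x([t]c))$ is
constant. Now compare its values at $t=0$ and $t=1$.
\end{proof}

\subsection{}\label{ss:groups}
To pass to an arbitrary reductive group $G$ over $K$ we need three
standard facts.

(a)\quad $G$ is quasi-split. Indeed $K$ is a $C_1$ field \cite{Lang},
and Steinberg's theorem \cite{Steinberg:regular} applies. Let
$U^+,U^-$ be the unipotent radicals of two opposite Borel subgroups
defined over $K$. As $K$-varieties they are affine spaces.

(b)\quad Each unipotent element of $G(K)$ is the image of $x(1)$ under
a homomorphism $\SL_2\to G$ defined over $K$. This is the
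Jacobson--Morozov theorem, which applies because $K$ has
characteristic zero.

(c)\quad If $G$ is semisimple and simply connected then $G(E)$ is
generated by $U^+(E)$ and $U^-(E)$, for every field $E\supseteq K$.
This is the quasi-split case of the Kneser--Tits problem; see
\cite{Steinberg:lectures, Gille}.

\begin{thm}\label{thm:rigidity}
Let $G$ be a reductive group over $K$, let $X$ be an ind-variety, and
let $\psi\colon LG\to X$ be a homogeneous map.

{\rm(a)} We have $\psi(u)=\psi(1)$ for every unipotent $u\in G(K)$.

{\rm(b)} If $G$ is semisimple and simply connected then $\psi$ is
constant.
\end{thm}

\begin{proof}
(a) Choose $\SL_2\to G$ as in \ref{ss:groups}(b). The composite
$L\SL_2\to LG\to X$ is homogeneous, so Proposition \ref{prop:sl2}
applies.

(b) By (a) and \ref{ss:groups}(c), $\psi$ is constant on $G(K)$. By
\ref{ss:constant}(b) it remains to show that $\psi(h)=\psi(1)$ when
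$h\in LG(F)$ and $F\supseteq k$ is a perfect field. Since $K_F$ is a
field, \ref{ss:groups}(c) shows that $h$ lies in the image of a
product map
\[
  \mu\colon\mathbb{A}^D_K\simeq(U^+\times U^-)^j\longrightarrow G.
\]
Say $h=\mu(w)$ with $w\in(\varpi^{-s}\OO_F)^D$. The functor
$R\mapsto(\varpi^{-s}\OO_R)^D$ is represented by $P_\infty$. The
restriction of $\psi\circ\mu$ to it is therefore a point of
$X(P_\infty)$, and comes from some $X(P_m)$. It has the value
$\psi(1)$ at all $k$-points, so it is constant by
\ref{ss:constant}(b). Hence $\psi(h)=\psi(1)$.
\end{proof}

\begin{cor}\label{cor:flag}
Let $\GG$ be a smooth affine group scheme over $\OO$ whose generic
fibre $G$ is reductive and is not a torus. Then $\Gr_\GG$ has no model
$X$ such that translation by each element of $G(K)$ is induced by an
automorphism of $X$.
\end{cor}

\begin{proof}
For such a model the map $LG\to\Gr_\GG\to X$ would be homogeneous. By
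Theorem \ref{thm:rigidity}(a), $U^+(K)$ would fix the base point, and
so lie in $\GG(\OO)$. But $U^+$ is an affine space of positive
dimension. Some regular function on $\GG$ restricts to a nonconstant
polynomial on it, and this polynomial takes values outside $\OO$.
\end{proof}

\begin{example}
Theorem \ref{thm:rigidity}(a) fails for the additive group. Take
$K=W(k)[1/p]$. The groups $W_m$ of truncated Witt vectors, embedded in
one another by the Verschiebung, form an ind-variety. It is a model of
$R\mapsto K_R/\OO_R$ on which $K$ acts by translations. So the
obstruction cannot be seen inside a single root subgroup. The opposite
root subgroup enters through Lemma \ref{lem:cone}.
\end{example}

\section{Representations of the loop group}\label{sec:reps}\noindent
In this section $G$ is semisimple and simply connected. We apply
Theorem \ref{thm:rigidity} to ind-varieties built from vector spaces.

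\subsection{}
Let $H$ be a group-valued functor on perfect $k$-algebras. A
\emph{discrete representation} of $H$ is a $k$-vector space $V$, of
any dimension, with homomorphisms $H(R)\to\Aut_R(V\otimes_kR)$ natural
in $R$. In equal characteristic, integrable highest weight modules are
discrete representations of a central extension of the loop group. By
a central extension we mean an exact sequence of Zariski sheaves
\[
  1\to\Gm\to\widetilde{LG}\to LG\to1
\]
in which $\Gm$ is central. The extension of $L\SL_n$ in
\cite[\S10]{BS} is an example.

\begin{cor}\label{cor:reps}
{\rm(a)} Every discrete representation of $LG$ is trivial.

{\rm(b)} Every discrete representation of a central extension
$\widetilde{LG}$ is a direct sum of one-dimensional representations.
\end{cor}

\begin{proof}
(a) The functor $R\mapsto V\otimes R$ is an ind-variety, being the
union of the finite dimensional subspaces of $V$. For $v\in V$ the map
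$h\mapsto hv$ is homogeneous, hence constant.

(b) On perfect algebras $\Gm$ is represented by the group algebra of
$\Z[1/p]$. So $V$ is the direct sum of its weight spaces for $\Gm$,
and these are subrepresentations. We may therefore assume that $\Gm$
acts by scalars. Let $\PP(V)$ be the union of the projective spaces of
lines in the finite dimensional subspaces of $V$, and let
$0\ne v\in V$. Each $h\in LG(R)$ lifts Zariski locally to an element
$\tilde h$, and the direct summand spanned by $\tilde hv$ is
independent of the lift. This defines a homogeneous map
$LG\to\PP(V)$. It is constant, so the line $kv$ is a
subrepresentation.
\end{proof}

In equal characteristic the Fock space is built from the action of the
loop group on the topological vector space $k(\!(z)\!)^n$, which is
isomorphic to $k(\!(z)\!)$. Such actions are missing too.

\begin{cor}\label{cor:tate}
Suppose that $LG(R)$ acts on $R(\!(z)\!)$ by continuous $R$-linear
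automorphisms, naturally in $R$. Then the action is trivial. In
particular, every homomorphism from $LG$ to the functor
$R\mapsto\GL_n(R(\!(z)\!))$ is trivial.
\end{cor}

\begin{proof}
Put $V_j=z^jR[\![z]\!]$. Let $X(R)$ be the set of submodules $V'$ of
$R(\!(z)\!)$ such that, for large $j$, we have
$V_j\subseteq V'\subseteq V_{-j}$ and $V'/V_j$ is a direct summand of
$V_{-j}/V_j$. This is an ind-variety, being an increasing union of
finite disjoint unions of Grassmannians.

Let $h\in LG(R)$ and $m\in\Z$. The submodule $hV_m$ is open, so it
contains some $V_j$. The quotient $hV_m/V_j\simeq V_m/h^{-1}V_j$ is
finitely generated, so $hV_m\subseteq V_{-j}$ after increasing $j$.
Finally $hV_m$ is a direct summand of $R(\!(z)\!)$, because $V_m$ is.
Hence $hV_m\in X(R)$. For the same reasons $G(K)$ acts on $X$, and
$h\mapsto hV_m$ is a homogeneous map $LG\to X$. By Theorem
\ref{thm:rigidity} each $V_m$ is stable. By Corollary
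\ref{cor:reps}(a) the action on $V_m/V_j$ is trivial for all $j\ge m$,
and the result follows.
\end{proof}

\section{Lines in the affine Grassmannian}\label{sec:lines}\noindent
We turn to models with no symmetry at all. From now on $n\ge2$, and
$\Gr$ denotes the affine Grassmannian of $\SL_n$ over $\OO$.

\subsection{}\label{ss:lines}
Let $v_1,\dots,v_n$ be the standard basis of $K^n$ and put
$\Lambda_0=\OO^n$. The $k$-points of $\Gr$ are the lattices
$g\Lambda_0$ with $g\in\SL_n(K)$. Let $\Gr^{\le r}$ be the closed
subfunctor of lattices lying between $\varpi^r\Lambda_0$ and
$\varpi^{-r}\Lambda_0$. It is the perfection of a projective scheme
\cite{BS}.

Let $\Lambda'\subset\Lambda''$ be lattices such that
$\Lambda''/\Lambda'\simeq k^2$ as an $\OO$-module, and such that the
lattices strictly between them belong to $\Gr$. These intermediate
lattices form a closed subscheme $\ell$ of $\Gr$, which is canonically
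the perfection of $\PP(\Lambda''/\Lambda')$. We call $\ell$ a
\emph{line}. It is a line in the usual sense in the classical
Grassmannian of hyperplanes of $\Lambda''/\varpi\Lambda''$. By the
theory of elementary divisors, $\SL_n(K)$ permutes the lines
transitively.

Embed $\SL_2$ in $\SL_n$ using $v_1,v_2$. Let $\ell_0$ be the line with
\[
  \Lambda'=\langle v_1,\varpi v_2,v_3,\dots,v_n\rangle,\qquad
  \Lambda''=\langle\varpi^{-1}v_1,v_2,v_3,\dots,v_n\rangle .
\]
If $\|c\|=1$ then $t\mapsto g\,x([t]c)\Lambda_0$ parametrizes the line
$g\ell_0$ minus one point, and $t$ is an ordinary affine coordinate on
the corresponding projective line. If $\|c\|=0$ this family is
constant.

\subsection{Depth}\label{ss:depth}
Let $Y$ be a $k$-scheme of finite type which is a model of
$\Gr^{\le r}$, and let $\ell\subseteq\Gr^{\le r}$ be a line with
affine coordinate $t$. Let $C$ be the image of $\ell$ in $Y$, with its
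reduced structure. Its function field is finitely generated, with
perfection $k(t^{1/p^\infty})$. So for large $s$ the field
$k(t^{1/p^s})$ is a finite purely inseparable extension of $k(C)$. For
function fields in one variable over $k$, all such extensions are
given by powers of Frobenius. Therefore
\[
  k(C)=k(t^{1/p^d})
\]
for a unique $d\in\Z$, which does not depend on the coordinate. We
call $d=d(\ell)$ the \emph{depth} of $\ell$ in $Y$. If $Y$ induces the
classical structure on $\ell$ then $d(\ell)=0$.

\begin{prop}\label{prop:estimate}
Let $N$ be a power of $2$, and let $\theta$ be a map from
$\Gr^{\le2N}$ to an ind-variety. Define $\psi$ on $L_{2N}$ by
$\psi(h)=\theta(h\Lambda_0)$, and let $\eta(g,c)$ be as in
\ref{ss:eta}. Suppose that $\eta(g,c)\ge\delta$ whenever
$\|g\|\le2N-1$ and $\|c\|\le1$. Then
\[
  \eta\big(x(u),\varpi^{-1}\big)\ \ge\
  p^{\lfloor(N-1)/e\rfloor}\,\delta/N
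  \qquad\text{for all }u\in\varpi^{-N}\OO.
\]
\end{prop}

\begin{proof}
We first claim that for $m=1,2,4,\dots,N$:

(a)\quad $\eta(g,\xi)\ge\delta/m$ whenever $\|g\|\le2N-m$ and
$\|\xi\|\le m$.

\noindent
For $m=1$ this is the hypothesis. Assume it for some $m<N$, and let
$\|g\|\le2N-2m$ and $\|\xi\|\le2m$. Write $\xi=-c^2c'$ with
$c=\varpi^{-m}$ and $c'\in\OO$. Then $\|g\|+2\|c\|+\|c'\|\le2N$, and
$y([t]c')$ fixes $\Lambda_0$, so Lemma \ref{lem:cone} applies. For
$\alpha,\beta\in k$ we have
$\|g\,x([\alpha]c)\,y([\beta]c')\|\le2N-m$. Hence
$\eta(g,\xi)\ge\delta/(2m)$, and (a) is proved.

Now put $i=\lfloor(N-1)/e\rfloor$. For $0\le j\le i$ put
\[
  c_j=p^{-j}\varpi^{-1},\qquad
  \eta_j=\inf\{\eta(x(u),c_j): u\in\varpi^{-N}\OO\}.
\]
Note that $\|c_j\|=je+1\le N$. By (a) with $m=N$ we have
$\eta_i\ge\delta/N$. Since $c_j\OO\subseteq\varpi^{-N}\OO$, Lemma
\ref{lem:witt} gives $\eta_{j-1}\ge p\,\eta_j$ for $1\le j\le i$. Thus
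$\eta_0\ge p^i\delta/N$.
\end{proof}

\begin{thm}\label{thm:depth}
Let $N$ be a power of $2$, and let $Y$ be any $k$-scheme of finite
type which is a model of $\Gr^{\le2N}$. Then there is a line
$\ell\subseteq\Gr^{\le2N}$ whose depth in $Y$ satisfies
\[
  d(\ell)\ \ge\ d(\ell_0)+\lfloor(N-1)/e\rfloor-\log_pN .
\]
\end{thm}

\begin{proof}
We may assume that the depths of the lines in $\Gr^{\le2N}$ are
bounded above. They are integers, so they have a maximum $d$. We apply
Proposition \ref{prop:estimate} to the map $\Gr^{\le2N}\to Y$. Let
$\|g\|\le2N-1$ and $\|c\|\le1$. By \ref{ss:lines}, the family
$g\,x([t]c)\Lambda_0$ is constant or parametrizes a line contained in
$\Gr^{\le2N}$. In either case expansions along it lie in
$k(t^{1/p^d})$. So the hypothesis of the proposition holds with
$\delta=p^{-d}$.

Put $d_0=d(\ell_0)$, and let $C\subseteq Y$ be the image of $\ell_0$.
The normalization of $C$ is a projective line with coordinate
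$t^{1/p^{d_0}}$. Choose $\alpha\in k$ such that the point $t=\alpha$
maps to a smooth point of $C$. There $(t-\alpha)^{1/p^{d_0}}$ is a
local parameter of $C$, and it lifts to a test function on $Y$. Since
$[\alpha]+[t]\equiv[\alpha+t]$ modulo $\varpi$, we have
\[
  x([\alpha]\varpi^{-1})\,x([t]\varpi^{-1})\Lambda_0
  =x([\alpha+t]\varpi^{-1})\Lambda_0 .
\]
It follows that $\eta(x([\alpha]\varpi^{-1}),\varpi^{-1})=p^{-d_0}$.
The proposition now gives
$p^{-d_0}\ge p^{\lfloor(N-1)/e\rfloor}p^{-d}/N$, which is the stated
inequality for a line of depth $d$.
\end{proof}

\begin{cor}\label{cor:classical}
In every model of $\Gr$ the depths of the lines are unbounded. In
particular, no model induces the classical structure on all the
minuscule Grassmannians contained in $\Gr$.
\end{cor}

\begin{proof}
Let $X$ be a model. As $\Gr^{\le2N}$ is quasi-compact, it maps into
some $X_i$, and its image with the reduced structure is a model of
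finite type. The right hand side in Theorem \ref{thm:depth} tends to
infinity with $N$.
\end{proof}

\begin{example}
Let $K=W(k)[1/p]$, so that $e=1$. For odd $p$ we may take $N=2$: in no
model of $\Gr^{\le4}$ do all lines have the same depth. For $p=2$ the
choice $N=4$ gives the same conclusion for $\Gr^{\le8}$.
\end{example}

\begin{rmk}
Some condition of naturality is needed, because models of $\Gr$ do
exist. Let $Y_r$ and $Y'$ be reduced models of $\Gr^{\le r}$ and
$\Gr^{\le r+1}$. Replace the structure sheaf of $Y'$ by its sheaf of
$p^s$-th roots, for large $s$. The reduced subscheme of $Y'$ supported
on $\Gr^{\le r}$ then maps finitely onto $Y_r$. Pinching along this
map \cite{Ferrand} gives a model $Y_{r+1}$ which contains $Y_r$ as a
closed subscheme, and one continues by induction.
\end{rmk}

\section{Sections of the determinant line bundle}%
\label{sec:sections}\noindent
Proposition \ref{prop:estimate} applies to maps which are not models.
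We use it to study the representation attached to the determinant line
bundle.

\subsection{}\label{ss:det}
We take the following from \cite[\S10]{BS}. There is a determinant
line bundle $\LL$ on $\Gr$, and a central extension $\widetilde G$ of
$\SL_n(K)$ by $k^\times$ acts on $\LL$ compatibly with the action on
$\Gr$. By construction, the restriction of $\LL$ to a line is
isomorphic to the tautological quotient bundle, with fibre
$\Lambda''/\Lambda$ at $\Lambda$. This has degree one. So a choice of
affine coordinate identifies $H^0(\ell,\LL)$ with the space
\[
  H=\operatorname{span}_k\{t^a: a\in\Z[1/p],\ 0\le a\le1\}.
\]
The group $\SL_2(k)$ acts on $H$. For $d\ge0$ let $H_d$ be the
submodule spanned by the $t^a$ with $a\in p^{-d}\Z$. In equal
characteristic the sections of the ordinary determinant bundle form a
subrepresentation, dual to the basic one, whose restriction to each
line is $H_0$.

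\begin{lem}\label{lem:submodules}
Every nonzero proper $\SL_2(k)$-submodule of $H$ is one of the $H_d$.
\end{lem}

\begin{proof}
The diagonal torus acts on the $t^a$ by distinct characters, so a
submodule is spanned by monomials. It suffices to show that $t^a$
generates $H_d$ when $a$ has exact denominator $p^d$. This is clear
for $d=0$. Otherwise put $q=p^d$ and $s=t^{1/q}$, so that $t^a=s^i$
with $i$ prime to $p$. The translate $(s+1)^i$ involves $s$, so the
submodule generated contains $s$. The Weyl element exchanges $s^j$ and
$s^{q-j}$ up to sign, so it contains $s^{q-1}$. All coefficients of
$(s+1)^{q-1}$ are nonzero, so it contains $1,s,\dots,s^{q-1}$, and
then also $s^q$.
\end{proof}

\begin{thm}\label{thm:sections}
Let $M$ be a nonzero $\widetilde G$-stable subspace of $H^0(\Gr,\LL)$.
Then the restriction map $M\to H^0(\ell,\LL)$ is surjective for every
line $\ell$.
\end{thm}

\begin{proof}
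Since $\widetilde G$ is transitive on $\Gr(k)$, the sections in $M$
have no common zero. So the image $M_\ell$ of $M$ in $H^0(\ell,\LL)$
is nonzero. The stabilizer of $\ell$ in $\widetilde G$ induces all
projective linear transformations of $\ell$, and its action on $H$ is
the standard one up to scalars. Hence $M_\ell$ is an
$\SL_2(k)$-submodule. Suppose that it is proper. By Lemma
\ref{lem:submodules} and the transitivity on lines, there is a $d$
such that $M_\ell=H_d$ for every line $\ell$.

Let $N$ be a power of $2$. By quasi-compactness we can choose
$f_0,\dots,f_m\in M$ with no common zero on $\Gr^{\le2N}$. We may
assume that $f_0$ and $f_1$ restrict to $1$ and $t$ on $\ell_0$, which
we parametrize by $x([t]\varpi^{-1})\Lambda_0$. Apply Proposition
\ref{prop:estimate} to the resulting map $\Gr^{\le2N}\to\PP^m$. On
each line the ratios of the $f_j$ lie in $k(t^{1/p^d})$, so we may
take $\delta=p^{-d}$. The test function $f_1/f_0$ shows that
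$\eta(1,\varpi^{-1})\le1$. Therefore
$p^{\lfloor(N-1)/e\rfloor}\le p^dN$, which is false for large $N$.
\end{proof}

\begin{rmk}
One may ask, following \cite[\S10]{BS}, whether $H^0(\Gr,\LL)$ is
topologically irreducible. For the group $\widetilde G$ this means
that every $M$ as above maps onto $H^0(\Gr^{\le r},\LL)$ for all $r$.
Theorem \ref{thm:sections} is the corresponding statement for lines,
and its analogue for the perfected affine Grassmannian in equal
characteristic is false. We do not settle the question of
irreducibility here.
\end{rmk}

\end{document}
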